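\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{example}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\dd}{\boldsymbol{\delta}^1_2}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\xg}{\dot x_{G}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\Fin}{\mathrm{Fin}}

\begin{document}

\title{Borel Canonization without Properness}
\author{Claude}
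\date{Autonomous unpublished manuscript}

\begin{abstract}
Drucker proved from a measurable cardinal that for every proper $\sigma$-ideal
$I$ on a Polish space $X$ and every analytic $A\subseteq X^2$ with Borel
sections, $A\cap(B\times X)$ is Borel for some $I$-positive Borel set $B$. We
determine exactly which forcing notions can replace the proper ones in this
theorem: those which, below some condition, change neither $\omega_1$ nor
$\dd$. The conclusion then holds for all $\bD^1_2$ sets with Borel sections,
and sharps for subsets of the continuum suffice. If $2^{\aleph_0}\le\aleph_2$,
preservation of $\omega_1$ alone is enough. That bound is optimal: relative to
large cardinals, it is consistent with a measurable cardinal and
$2^{\aleph_0}=\aleph_3$ that a stationary set preserving ideal fails to canonize
an analytic equivalence relation with Borel classes. The pointclass $\bD^1_2$
cannot be enlarged to $\bP^1_2$ under the same hypothesis.
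\end{abstract}

\maketitle

\section{Introduction}

\subsection{Borel Canonization for Proper Ideals}

A subset of the plane may have Borel sections and still fail to be Borel. One
can try to repair this by discarding some of the sections, while keeping a set
of them which is large in the sense of a $\sigma$-ideal $I$. Whether this is
possible is closely tied to the forcing $\PP_I$ of $I$-positive Borel sets
ordered by inclusion. We call $I$ proper, ccc, and so on, when $\PP_I$ is.

\begin{defn}
Let $I$ be a $\sigma$-ideal on a Polish space $X$, and $\Gamma$ a pointclass.
\begin{enumerate}
\item $I$ has \emph{rectangular Borel canonization of $\Gamma$ sets} if whenever
$A\subseteq X^2$ is in $\Gamma$ and all vertical sections $A_x$ are Borel,
$A\cap(B\times X)$ is Borel for some $B\in\PP_I$. The canonization is
\emph{strong} if $B$ can be chosen with $X\setminus B\in I$.
\item $I$ has \emph{Borel canonization of equivalence relations} if every
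analytic equivalence relation on $X$ with Borel classes has a Borel restriction
to some $B\in\PP_I$.
\end{enumerate}
\end{defn}

Kanovei, Sabok and Zapletal \cite{ksz} asked whether all proper ideals have the
second property. It follows from the first one for analytic sets, so the main
theorem of \cite{drucker} gives a positive answer from large cardinals:

\begin{thm}[Drucker]\label{drucker}
If there is a measurable cardinal, then every proper ideal has rectangular Borel
canonization of analytic sets, and for ccc ideals the canonization is strong.
\end{thm}

Write $\cont=2^{\aleph_0}$. Chan \cite{chan} independently obtained canonization
for proper ideals from the following consequence of a measurable cardinal:
\begin{equation}\tag{$\sharp$}
\text{every subset of the cardinal $\cont$ has a sharp.}
\end{equation}
Both papers show that canonization of $\bD^1_2$ relations fails in $L$. Chan and
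Magidor \cite{cm} later proved rectangular canonization of all sets in
$L(\mathbb R)$, again for proper ideals, from infinitely many Woodin cardinals
with a measurable cardinal above them.

\subsection{Borel Canonization for Improper Ideals}

In all these proofs, $B$ is the set of points generic over a countable
elementary submodel, and properness is what makes that set positive. Some
assumption on $I$ is needed. However, the concrete improper counterexamples in
\cite{drucker,cm} all collapse $\omega_1$, which leaves a wide gap.

\begin{problem}\label{mainproblem}
Is Theorem \ref{drucker} true of all $\omega_1$-preserving ideals? What is the
weakest property of the forcing $\PP_I$ that can replace properness?
\end{problem}

\subsection{The results of this paper}

We answer both questions. Write $\PP\equiv\QQ$ if the two forcing notions have
isomorphic Boolean completions, and let $\CC$ be Cohen forcing. Recall that $\dd$
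is the supremum of the lengths of $\bD^1_2$ prewellorderings of the reals.

\begin{thm}\label{main}
Assume $(\sharp)$. For every $\sigma$-ideal $I$ the following are equivalent:
\begin{enumerate}
\item Some condition of $\PP_I$ forces that $\omega_1$ and $\dd$ have the same
values as in the ground model.
\item Every $\sigma$-ideal $J$ with $\PP_J\equiv\PP_I$ has rectangular Borel
canonization of $\bD^1_2$ sets.
\item Every $\sigma$-ideal $J$ with $\PP_J\equiv\PP_I$ has rectangular Borel
canonization of analytic sets.
\item Every $\sigma$-ideal $J$ with $\PP_J\equiv\PP_I\times\CC$ has Borel
canonization of equivalence relations.
\end{enumerate}
\end{thm}

The quantifier over $J$ cannot be dropped, since canonization for a single ideal
is not an invariant of its forcing (Example \ref{collapse}). Condition (1) is
often easy to verify:

\begin{thm}\label{cases}
Assume $(\sharp)$. In each of the following cases $I$ has rectangular Borel
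canonization of $\bD^1_2$ sets, and $B$ can be found inside any given positive
Borel set.
\begin{enumerate}
\item Every countable set of ordinals added by $\PP_I$ is covered by a countable
set of the ground model. This includes all proper ideals.
\item $\cont\le\aleph_2$ and $\PP_I$ preserves $\omega_1$. More generally,
$1\le n<\omega$, $\cont\le\aleph_{n+1}$ and $\PP_I$ preserves
$\omega_1,\dots,\omega_n$.
\item $\dd=\omega_2$ and $\PP_I$ preserves $\omega_1$ and $\omega_2$.
\end{enumerate}
\end{thm}

So the first question in Problem \ref{mainproblem} has a positive answer when
$\cont\le\aleph_2$. At the next value of the continuum the answer can be negative.

\begin{thm}\label{counter}
If a Woodin cardinal with a measurable cardinal above it is consistent, then so
is the following: there is a measurable cardinal, $\cont=\aleph_3$, and some
$\sigma$-ideal whose forcing preserves stationary subsets of $\omega_1$ does not
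have Borel canonization of equivalence relations.
\end{thm}

In the second half of Theorem \ref{drucker} the pointclass can be enlarged too,
but the class of forcing notions cannot.

\begin{thm}\label{strong}
Assume $(\sharp)$. Every ccc ideal has strong rectangular Borel canonization of
$\bD^1_2$ sets. If $I$ is not ccc, then some $J$ with $\PP_J\equiv\PP_I$ does not
have strong rectangular Borel canonization of analytic sets.
\end{thm}

Finally, a measurable cardinal does not give canonization of $\bP^1_2$ sets for
any ideal (Proposition \ref{LU}).

Section 2 collects the facts we need. In Section 3 we show that a forcing
preserves $\omega_1$ and $\dd$ exactly when every $\bP^1_2$ set of the ground
model remains the union of its ground model Borel subsets. This property takes
the place of countable submodels in Section 4, where Theorems \ref{main},
\ref{cases} and \ref{strong} are proved. Section 5 contains the examples.

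Several ingredients come from earlier work. The ranks in Section 3 are a form of
the Martin--Solovay tree \cite{ms}, and the counting argument used there is the one
behind Martin's theorem that, given sharps, $\mathbf\Sigma^1_3$ sets are unions
of $\aleph_2$ Borel sets. Lemma \ref{stern} adapts a method of Stern
\cite{stern}. A tree representation for the set of codes of sections is used in
\cite{cm}. That proper, and even reasonable, forcing preserves $\dd$ under large
cardinals goes back to Foreman and Magidor \cite{fm}; see also \cite{cs}. For
forcing notions that preserve $\omega_1$ and increase $\dd$, see
\cite{klz,clsch,dbv}.

\section{Preliminaries}

Our Polish spaces are uncountable, and we identify them through Borel
isomorphisms when convenient. A $\sigma$-ideal contains all singletons and does
not contain the whole space. Definable sets are reinterpreted in generic
extensions by their definitions. $B_c$ is the Borel set with code $c$, and $WO$
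is the set of codes for well-orders. For classical descriptive set theory see
\cite{kechris}. We use Shoenfield absoluteness freely.

\subsection{Forcing with Ideals}

The forcing $\PP_I$ has size at most $\cont$. It adds a point $\xg$ which lies in
a ground model Borel set exactly when that set is in the generic filter
\cite[Proposition 2.1.2]{zapletal}.

Conversely, let $\tau$ be a $\PP$-name for a new point of a Polish space. Let
$I_\tau$ be the $\sigma$-ideal generated by the Borel sets $B$ with
$\Vdash\tau\notin B$. The map $B\mapsto\|\tau\in B\|$ into the completion of $\PP$
is a $\sigma$-homomorphism, and its kernel consists of the Borel sets in $I_\tau$.
This gives:

\begin{fact}\label{derived}
If the nonzero values $\|\tau\in B\|$, for $B$ Borel, are dense in the completion
of $\PP$, then $\PP_{I_\tau}\equiv\PP$. In particular, if $\sigma$ is any
$\PP_I$-name for a real and $J=I_{(\xg,\sigma)}$, then $\PP_J\equiv\PP_I$.
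\end{fact}

We will also need a lemma of Shelah \cite[Lemma VII.4.9]{shelah-ca}.

\begin{fact}\label{shelah}
Suppose $\lambda$ is regular in $V$ and $(\lambda^+)^V$ is a cardinal in a generic
extension $W$. Then $\cf(\lambda)=\cf(|\lambda|)$ holds in $W$.
\end{fact}

\subsection{Sharps and uniform indiscernibles}

The following is standard; see \cite{kanamori}. Let $\theta$ be an infinite
cardinal, and suppose that $Z\subseteq\theta$ has a sharp. The
\emph{$Z$-indiscernibles} form a closed unbounded class of ordinals above
$\theta$. They are indiscernible in $L[Z]$ for formulas whose parameters are $Z$
and ordinals $\le\theta$, and $Z^\sharp$ is their theory. Forcing changes neither
this class nor $Z^\sharp$. By a \emph{$Z$-term} we mean an ordinal valued Skolem
term of $L[Z]$ with such parameters. If all subsets of $\theta$ have sharps, then
every real has a sharp after any forcing of size at most $\theta$.

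For reals, the relation $s=z^\sharp$ and the set of all sharps are $\Pi^1_2$. If
$z^\sharp$ exists, then $\omega_1$ is a $z$-indiscernible, all $z$-indiscernibles
are inaccessible in $L[z]$, and every ordinal definable from $z$ in $L[z]$ is
countable. For a limit ordinal $\alpha$, the Ehrenfeucht--Mostowski model of
$z^\sharp$ generated by $\alpha$ indiscernibles is isomorphic to $L_\iota[z]$,
where $\iota$ is the $\alpha$-th $z$-indiscernible.

If all reals have sharps, $u_1<u_2<\cdots$ are the first ordinals which are
$z$-indiscernibles for every real $z$, and $u_\omega=\sup_n u_n$. The next facts
are due to Solovay, Kunen and Martin; see \cite{kechris-ad,kanamori}.

\begin{fact}\label{uniform}
Suppose every real has a sharp, and let $1\le n<\omega$.
\begin{enumerate}
\item $u_1=\omega_1$ and $u_2=\dd\le\omega_2$.
\item $u_{n+1}=\sup\{(u_n^+)^{L[z]}:z\text{ a real}\}$, and
$\cf(u_{n+1})=\cf(u_2)>\omega$.
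\item Every ordinal below $u_{n+1}$ equals $t^{L[z]}(u_1,\dots,u_n)$ for some real
$z$ and some $z$-term $t$.
\end{enumerate}
\end{fact}

By (2), $u_2$ cannot decrease in an extension in which all reals have sharps.

\section{Ranks for $\bP^1_2$ Sets}

\begin{defn}
A generic extension $W$ of $V$ is \emph{tame} if for every $\bP^1_2$ set $P$ with
parameter in $V$ and every $x\in P^W$, there is an analytic set $Q\subseteq P$
coded in $V$ such that $x\in Q^W$.
\end{defn}

The inclusion $Q\subseteq P$ is a $\bP^1_2$ statement, so it does not matter in
which of the two models it is read.

\begin{lem}\label{borelsub}
If $W$ is tame, then $\omega_1^W=\omega_1^V$, and the set $Q$ in the definition can
be taken to be Borel.
\end{lem}

\begin{proof}
Each $w\in WO^W$ lies in an analytic subset of $WO$ coded in $V$. By the
boundedness theorem, the order types in that subset are bounded by some
$\alpha<\omega_1^V$, and this remains true in $W$. So $\omega_1$ is preserved.

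Now let $x\in Q^W$, where $Q$ is the projection of a tree $T\in V$ on
$\omega\times\omega$. For a real $y$, let $T_y^\alpha$ be the result of removing
the terminal nodes of the section $T_y$ successively $\alpha$ times. For
$\alpha<\omega_1$, the set $\{y:T_y^\alpha=T_y^{\alpha+1}\ne\emptyset\}$ is a Borel
subset of $Q$ coded in $V$. Since $T_x$ is countable and ill-founded, one of these
sets contains $x$.
\end{proof}

The goal of this section is the following.

\begin{thm}\label{tame}
Let $\theta$ be an infinite cardinal all of whose subsets have sharps, and let
$W=V[G]$ be an extension by a forcing $\PP$ of size at most $\theta$.
\begin{enumerate}
\item $W$ is tame if and only if $\omega_1^W=\omega_1^V$ and $u_2^W=u_2^V$.
\item $W$ is tame if every countable subset of $\theta$ in $W$ is contained in a
set of $V$ which is countable in $V$.
\end{enumerate}
\end{thm}

\subsection{Analytic subsets of a $\bP^1_2$ set}

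Fix a $\Pi^1_2(a)$ set $P\subseteq\omega^\omega$, with $a\in V$. A \emph{node} is a
pair $\nu=(s,\vec\alpha)\in\omega^n\times\mathrm{Ord}^n$ for some $n$. Its
\emph{support} $\supp\nu$ is the set of entries of $\vec\alpha$, listed in
increasing order. Two nodes have the same \emph{pattern} if they have the same
first coordinate and an order isomorphism of their supports carries one second
coordinate to the other. There are countably many patterns.

Shoenfield's construction assigns to each real $x$ a tree $S_x$ of nodes. Whether a
node of length $n$ is in $S_x$ depends, recursively in $a$, only on its pattern and
on $x\restriction n$. In $V$ and in $W$ alike,
\[
x\in P\iff S_x\text{ has no infinite branch.}
\]
For $\supp\nu\subseteq\lambda$, let $r_x(\nu,\lambda)$ be the rank of $\nu$ in the
restriction of $S_x$ to ordinals below $\lambda$. We set it to $0$ if
$\nu\notin S_x$ or if that tree is ill-founded. This function is computed correctly
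in every inner model containing $x$ and $a$.

Let $Z\in V$ be a set of ordinals with a sharp. An \emph{assignment} $\vec t$
attaches to each pattern $\pi$, with support of size $k$, a $Z$-term $t_\pi$ in $k+1$
variables. For a node $\nu$ of pattern $\pi$ put
\[
R_{\vec t}\,(\nu,\lambda)=t_\pi^{L[Z]}(\supp\nu,\lambda).
\]

\begin{lem}\label{rank}
Let $\mathcal T$ be, in $V$, a countable set of $Z$-terms, and let $x\in P^W$. Suppose
that in $W$ there are an assignment $\vec t$ with values in $\mathcal T$ and an
infinite set $\Lambda$ of $Z$-indiscernibles such that
\[
R_{\vec t}\,(\nu,\lambda)=r_x(\nu,\lambda)\qquad\text{whenever }
\lambda\in\Lambda\text{ and }\supp\nu\subseteq\Lambda\cap\lambda .
\]
Then $x$ belongs to an analytic subset of $P$ coded in $V$.
\end{lem}

\begin{proof}
Say that an assignment $\vec t$ \emph{ranks} a real $y$ if
\[
R_{\vec t}\,(\nu',\lambda)<R_{\vec t}\,(\nu,\lambda)
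\]
whenever $\nu'\in S_y$ is an immediate extension of $\nu$, the support of $\nu'$
consists of $Z$-indiscernibles, and $\lambda$ is a $Z$-indiscernible above them. The
truth of this inequality depends only on the pattern of $\nu'$ and on the two terms
involved, and it is recorded in $Z^\sharp$. So for assignments with values in the
countable discrete set $\mathcal T$, ``$\vec t$ ranks $y$'' is a closed relation,
defined in $V$ and in $W$ by the same code from $V$. Let $Q$ be the analytic set of all
$y$ ranked by such an assignment.

Suppose $\vec t$ ranks $y$ and $S_y$ has an infinite branch. Move the ordinals on the
branch to $Z$-indiscernibles by an order preserving map, and take an indiscernible
$\lambda$ above them. The result is still a branch of $S_y$, and
$R_{\vec t}\,(\cdot,\lambda)$ decreases along it, which is impossible. Hence
$Q\subseteq P$.

Finally, the given assignment ranks $x$. Indeed, it suffices to check each inequality
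with $\supp\nu'$ and $\lambda$ taken from $\Lambda$, where it reads
$r_x(\nu',\lambda)<r_x(\nu,\lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{tame}}

All reals have sharps in both $V$ and $W$.

\begin{proof}[Proof of (1), from right to left]
We first show that $u_n^W=u_n^V$ for all $n$. Let $z\in W$ be a real. As
$(\omega_1^+)^{L[z]}<u_2^W=u_2^V$, there is a real $b\in V$ with
$(\omega_1^+)^{L[z]}<(\omega_1^+)^{L[b]}$. By indiscernibility in $L[z,b]$, the same
inequality holds with any $u_n^W$ in place of $\omega_1$. The equality $u_n^W=u_n^V$
now follows by induction from Fact \ref{uniform}(2).

Next, every countable subset of $u_\omega$ in $W$ is covered by a countable set of $V$.
To see this, note that in $V$ Fact \ref{uniform}(2) gives
$|u_{n+1}|\le|u_n|\cdot\cf(u_2)$, so that $|u_\omega|=|u_2|$. It is thus enough to cover
countable subsets of $u_2$. Such a set is bounded, since $u_2$ has uncountable
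cofinality in $W$. The bound has size at most $\aleph_1$ in $V$, so we are reduced to
countable subsets of $\omega_1$. These are covered because $\omega_1$ is preserved.

Now let $P$ be $\Pi^1_2(a)$ with $a\in V$, and let $x\in P^W$. For a pattern $\pi$ with
support of size $k$, let $\nu_\pi$ be the node with pattern $\pi$ and support
$\{u_1,\dots,u_k\}$, and put
\[
\gamma_\pi=r_x(\nu_\pi,u_{k+1})<(u_{k+1}^+)^{L[x,a]}<u_{k+2}.
\]
Cover all the $\gamma_\pi$ by a countable set $Y\subseteq u_\omega$ of $V$. Apply Fact
\ref{uniform}(3) in $V$ and join countably many reals. This gives one real $b\in V$ such
that, for every $n$, each member of $Y\cap u_{n+1}$ has the form
$t^{L[b]}(u_1,\dots,u_n)$. In $W$, choose $b$-terms $t_\pi$ with
\[
t_\pi^{L[b]}(u_1,\dots,u_{k+1})=r_x(\nu_\pi,u_{k+1}).
\]
This equation is a statement about $u_1,\dots,u_{k+1}$ in $L[x,a,b]$. It therefore stays
true when they are replaced by any increasing tuple from
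$\Lambda=\{u_n:1\le n<\omega\}$. Lemma \ref{rank} applies, with $Z=b$ and with
$\mathcal T$ the set of all $b$-terms.
\end{proof}

\begin{proof}[Proof of (1), from left to right]
By Lemma \ref{borelsub}, $V$ and $W$ have the same $\omega_1$; call it $\kappa$. Let
$z\in W$ be a real. By the same lemma, $z^\sharp$ lies in a Borel set $B$ which consists of
sharps and has a code $b\in V$. We show that $(\kappa^+)^{L[z]}<(\kappa^+)^{L[b]}$, which
suffices by Fact \ref{uniform}(2).

Let $g$ be $\Coll(\omega,\kappa)$-generic over $W$, and work in $L[b][g]$. There $B$ still
consists of sharps. Fix a well-order $w$ of $\omega$ of type $\kappa+\omega$. For $s\in B$,
let $O(s)$ be the order of the ordinals in the Ehrenfeucht--Mostowski model of $s$ generated
by indiscernibles ordered as $w$. It is a well-order, and a code for it is a Borel function
of $s$. By boundedness there is
\[
\beta<\omega_1^{L[b][g]}=(\kappa^+)^{L[b]}
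\]
such that $O(s)$ has type less than $\beta$ for all $s\in B$. This is a $\bP^1_1$ statement,
so it holds in $W[g]$. The type of $O(z^\sharp)$ is a $z$-indiscernible above $\kappa$, and
hence $(\kappa^+)^{L[z]}<\beta$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $P$, $a$ and $x\in P^W$ be as before. We may assume that the conditions of $\PP$ are
ordinals below $\theta$. Let $Z\subseteq\theta$ in $V$ code $\PP$, $a$ and a nice name $\tau$
for $x$. Then $G$ is generic over $L[Z]$ and $x\in L[Z][G]$. Let $\Lambda$ consist of the first
$\omega$ many $Z$-indiscernibles.

For each pattern $\pi$, take $\lambda\in\Lambda$ and a node $\nu$ of pattern $\pi$ supported in
$\Lambda\cap\lambda$. Choose $p_\pi\in G$ which decides, over $L[Z]$, the value of
$r_\tau(\nu,\lambda)$. By indiscernibility, $p_\pi$ also decides the corresponding value for
every other such choice of $\nu$ and $\lambda$. Let $t_\pi$ be the $Z$-term which computes the
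decided value from $\supp\nu$ and $\lambda$. Its only parameters are $Z$, $\theta$ and $p_\pi$.
Since $p_\pi\in G$, the equation in Lemma \ref{rank} holds. Cover the conditions $p_\pi$ by a
countable set $Y\subseteq\theta$ of $V$, and apply the lemma to the set $\mathcal T$ of
$Z$-terms with ordinal parameters in $Y\cup\{\theta\}$.
\end{proof}

\section{Rectangular Borel Canonization}

Throughout this section we assume $(\sharp)$. Theorem \ref{tame}, with $\theta=\cont$, then
applies to every $\PP_I$. In particular, clause (1) of Theorem \ref{main} says that some
condition forces the extension to be tame.

\subsection{Borel codes for the sections}

We begin by locating a Borel code for a single section.

\begin{lem}\label{stern}
Let $C\subseteq\omega^\omega$ be a Borel set which is $\Delta^1_2(z)$. Then there are
$\lambda<\omega_1$ and a filter $g\in V$, generic for $\Coll(\omega,\lambda)$ over $L[z]$, such
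that $C$ has a Borel code in $L[z][g]$.
\end{lem}

\begin{proof}
Put $N=L[z]$ and $\kappa=\omega_1$, so that $\kappa$ is inaccessible in $N$. Let $\varphi_0$ and
$\varphi_1$ be $\Sigma^1_2(z)$ definitions of $C$ and of its complement. In $N$, define sets
$\mathcal B_\xi$, for $\xi<\kappa$, of infinitary formulas about a real $y$. The set
$\mathcal B_0$ consists of the formulas ``$s\subseteq y$'' for $s\in\omega^{<\omega}$. For
$\xi>0$,
\[
\mathcal B_\xi=\Big\{\bigwedge_{\chi\in F}\neg\chi\ :\ F\in N,\
F\subseteq\bigcup_{\eta<\xi}\mathcal B_\eta\Big\}.
\]
Each $\mathcal B_\xi$ belongs to $L_\kappa[z]$, so in $V$ these formulas are countable and define
Borel sets. We let $\bP^0_0$ be the class of basic open sets.

A \emph{test} is a triple $(\QQ,q,\tau)\in L_\kappa[z]$ consisting of a forcing, a condition and a
name for a real. It \emph{forces} a Borel set $D$ if $q$ forces $\tau\in D$ over $V$. If $D$ is
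defined by one of the formulas $\psi$ above, this is equivalent to $q$ forcing $\psi(\tau)$ over
$N$.

Likewise, a test forces $C$ exactly when $q$ forces $\varphi_0(\tau)$ over $N$. Indeed, $V$ contains
an $N$-generic filter through each condition of $\QQ$, so by Shoenfield absoluteness
$\varphi_0(\tau)\vee\varphi_1(\tau)$ is forced over $N$. Moreover, for a fixed Borel code of $C$, the
implications $\varphi_0(y)\to y\in C$ and $\varphi_1(y)\to y\notin C$ persist to generic extensions of
$V$. So for $h$ generic over $V$, we have $\tau^h\in C$ if and only if
$N[h]\models\varphi_0(\tau^h)$.

\smallskip
\noindent\emph{Claim.} If a test $\mathbf t$ forces a $\bP^0_\xi$ set $D$, then there is
$\psi\in\mathcal B_\xi$ such that $\mathbf t$ forces $\psi$, and every test which forces $\psi$ forces
$D$.
\smallskip

We use induction on $\xi$, the case $\xi=0$ being trivial. Write the complement of $D$ as a countable
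union of sets $D_n\in\bP^0_{\xi_n}$ with $\xi_n<\xi$. Let $F$ be the set of all
$\chi\in\bigcup_{\eta<\xi}\mathcal B_\eta$ such that $\mathbf t$ forces $\neg\chi$. Then $F\in N$, and
$\mathbf t$ forces $\psi=\bigwedge_{\chi\in F}\neg\chi$. Suppose a test $\mathbf s$ forces $\psi$ but not
$D$. Strengthening its condition, we may assume that it forces some $D_n$. By induction, $\mathbf s$
forces some $\chi\in\mathcal B_{\xi_n}$ such that all tests forcing $\chi$ force $D_n$. No strengthening
of $\mathbf t$ can force this $\chi$, so $\chi\in F$. Then $\mathbf s$ forces both $\chi$ and $\neg\chi$.
This contradiction proves the claim.

Let $C$ be $\bP^0_\gamma$. Let $H$ be the set of $\psi\in\mathcal B_\gamma$ such that every test forcing
$\psi$ forces $C$. Then $H\in N$. Let $D$ be the Borel set defined by $\bigvee H$. By the definition of
$H$ no test forces $D\setminus C$, and by the claim no test forces $C\setminus D$. Hence for every test,
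$\varphi_0(\tau)\leftrightarrow\bigvee H(\tau)$ is forced over $N$.

Choose $\lambda<\kappa$ and an $N$-generic $g\subseteq\Coll(\omega,\lambda)$ in $V$ such that $H$ is
hereditarily countable in $N[g]$. Then $D$ has a Borel code $c\in N[g]$. Every real of $N[g]$ has a name
in $L_\kappa[z]$, so $C\triangle D$ has no element in $N[g]$. But $C\triangle D$ is $\Sigma^1_2(z,c)$, so
it is empty by Shoenfield absoluteness.
\end{proof}

\subsection{Rectangular Borel canonization and tame extensions}

\begin{prop}\label{positive}
Suppose $B_0\in\PP_I$ forces that the extension is tame, and $A\subseteq X^2$ is $\bD^1_2$ with Borel
sections. Then $A\cap(B\times X)$ is Borel for some $B\in\PP_I$ with $B\subseteq B_0$.
\end{prop}

\begin{proof}
Take $X=\omega^\omega$. Let $\varphi_0,\varphi_1$ be $\Sigma^1_2(a)$ definitions of $A$ and its complement.
Let $P(x,c)$ be the $\Pi^1_2(a)$ statement
\[
c\text{ is a Borel code and }\ \forall y\,
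\big[(\varphi_0(x,y)\to y\in B_c)\wedge(\varphi_1(x,y)\to y\notin B_c)\big].
\]
In $V$ it says that $c$ codes $A_x$. Let $\Phi(x,a)$ say that for some $\lambda$, some condition of
$\Coll(\omega,\lambda)$ forces $\exists c\,P(x,c)$. By Lemma \ref{stern}, $L[x,a]\models\Phi(x,a)$ for every
real $x\in V$.

Let $G\ni B_0$ be generic, with generic point $x_G$, and let $W=V[G]$. The set of pairs $(x,s)$ such that
$s=(x,a)^\sharp$ and $s$ contains the sentence $\neg\Phi$ is $\Pi^1_2(a)$ and empty in $V$. By tameness it
is empty in $W$. Since $(x_G,a)^\sharp$ exists in $W$, we get $L[x_G,a]\models\Phi(x_G,a)$. The least witness
$\lambda$ is definable in $L[x_G,a]$, so it is countable in $W$, and so is its power set in $L[x_G,a]$. Thus
$W$ contains a filter generic over $L[x_G,a]$ through the witnessing condition. Consequently $P(x_G,c)$ holds
in $W$ for some $c$.

By Lemma \ref{borelsub}, $(x_G,c)$ lies in a Borel set $D\subseteq P$ coded in $V$. The projection of $D$ to
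the first coordinate is analytic and contains $x_G$. By the same lemma, it has a Borel subset $B$ coded in $V$
which contains $x_G$. We may assume that $B\subseteq B_0$. As $x_G\in B$, the set $B$ is $I$-positive. In $V$,
for $x\in B$,
\[
(x,y)\in A\iff\exists c\,[(x,c)\in D\wedge y\in B_c]\iff\forall c\,[(x,c)\in D\to y\in B_c].
\]
So $A\cap(B\times X)$ is both analytic and coanalytic, hence Borel.
\end{proof}

\begin{prop}\label{negative}
If no condition of $\PP_I$ forces that the extension is tame, then some $J$ with $\PP_J\equiv\PP_I$ does not
have rectangular Borel canonization of analytic sets.
\end{prop}

\begin{proof}
Let $U$ be the standard universal $\Pi^1_2$ set, viewed as a subset of $\omega^\omega$ by pairing. If a point
$x$ of a section $U_e$, with $e\in V$, witnesses that an extension is not tame, then $(e,x)$ lies in no analytic
subset of $U$ coded in $V$. So there is a $\PP_I$-name $\sigma$ which is forced to lie in $U$ but in no such
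subset. Let $J=I_{(\xg,\sigma)}$, an ideal on $X\times\omega^\omega$. By Fact \ref{derived},
$\PP_J\equiv\PP_I$.

The definition of $U$ has the form $\forall y\,(s,y)\notin C$ with $C$ coanalytic. By Kond\^o's theorem, let
$F\subseteq C$ be a coanalytic uniformization of $C$. The set
\[
A=\{((x,s),y):(s,y)\notin F\}
\]
is analytic, and each of its sections omits at most one point. Suppose that $B\in\PP_J$ and
$A\cap(B\times\omega^\omega)$ is Borel. Then $K=(B\times\omega^\omega)\setminus A$ is Borel and projects
injectively onto
\[
B_1=\{(x,s)\in B:s\notin U\},
\]
so $B_1$ is Borel. The statements that $K\subseteq X\times C$ and that $B_1$ is contained in the projection of $K$
are $\bP^1_2$. Therefore $B_1$ is disjoint from $X\times U$ in every generic extension, and $B_1\in J$. It follows
that some condition forces $(\xg,\sigma)\in B\setminus B_1$. But the projection of $B\setminus B_1$ to the second
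coordinate is an analytic subset of $U$ coded in $V$, contrary to the choice of $\sigma$.
\end{proof}

\subsection{Borel canonization of equivalence relations}

With the help of a Cohen real, the sections of a set can be read off an equivalence relation.

\begin{lem}\label{er}
Let $J$ be a $\sigma$-ideal on $X$. There is a $\sigma$-ideal $J'$ with $\PP_{J'}\equiv\PP_J\times\CC$ such that
if $J'$ has Borel canonization of equivalence relations, then $J$ has rectangular Borel canonization of analytic
sets.
\end{lem}

\begin{proof}
Let $\dot c\in2^\omega$ be the Cohen real added by $\PP_J\times\CC$, and let $J'=I_{(\xg,\dot c)}$. Rectangles show
that Fact \ref{derived} applies. For a Borel set $B\subseteq X\times2^\omega$, the set
$B^*=\{x:B_x\text{ is nonmeager}\}$ is Borel, and the usual recursion gives a code for it which is valid in generic
extensions. If $B$ is $J'$-positive, then $B^*$ is $J$-positive, since $\dot c$ is Cohen over the $\PP_J$-extension.

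Regard $2^\omega$ as a group under addition modulo $2$, with the subgroup $\Fin$ of finitely supported sequences.
Identify $2^{<\omega}$ with $\omega$, and for $z\in2^\omega$ let $v(z)$ be the characteristic function of
$\{z\restriction n:n<\omega\}$. These sets are infinite and almost disjoint, so the vectors $v(z)$ are linearly
independent modulo $\Fin$.

Let $A\subseteq X\times2^\omega$ be analytic with Borel sections. Let $H_x$ be the subgroup generated by
$\Fin\cup v[A_x]$. By independence, $v(z)\in H_x$ if and only if $z\in A_x$. Moreover, each element of $H_x$ is
uniquely of the form $e+v(z_1)+\dots+v(z_n)$ with $e\in\Fin$ and $z_1<\dots<z_n$ in $A_x$. So $H_x$ is an injective
Borel image of a Borel set, and is Borel. Hence
\[
(x,r)\mathrel E(x',r')\iff x=x'\text{ and }r+r'\in H_x
\]
defines an analytic equivalence relation with Borel classes.

Suppose $E\restriction B$ is Borel, where $B\in\PP_{J'}$. For $x\in B^*$ the set $B_x+\Fin$ is comeager. So for every
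$z$ there are $r,r'\in B_x$ with $r+r'+v(z)\in\Fin$. For any such pair, $(x,r)\mathrel E(x,r')$ holds if and only if
$z\in A_x$. Thus, for $x\in B^*$,
\[
z\notin A_x\iff\exists r,r'\in B_x\ \big[r+r'+v(z)\in\Fin\ \wedge\ \neg\,(x,r)\mathrel E(x,r')\big].
\]
The right side is analytic. Therefore $A\cap(B^*\times2^\omega)$ is Borel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clause (1) depends only on the completion of $\PP_I$. So $(1)\Rightarrow(2)$ follows from Theorem \ref{tame} and
Proposition \ref{positive}, applied to $J$. The implication $(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(1)$
follows from Proposition \ref{negative} and Theorem \ref{tame}. Lemma \ref{er} gives $(4)\Rightarrow(3)$.

For $(1)\Rightarrow(4)$, apply Theorem \ref{tame} with $\theta=\omega$ inside the $\PP_I$-extension, where all reals have
sharps. It shows that a further Cohen real changes neither $\omega_1$ nor $\dd$. So every $J$ with
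$\PP_J\equiv\PP_I\times\CC$ satisfies (1). It therefore has rectangular Borel canonization of analytic sets, and in
particular Borel canonization of equivalence relations.
\end{proof}

\subsection{Cardinal preserving ideals and ccc ideals}

\begin{proof}[Proof of Theorem \ref{cases}]
By Proposition \ref{positive} it suffices to show that every $\PP_I$-extension $W$ is tame. In case (1) this is Theorem
\ref{tame}(2).

In case (2), let $\lambda=\omega_{n+1}^V$. As $|\PP_I|\le\lambda$, the cardinal $\lambda^+$ is preserved. In $W$,
$|\lambda|$ is $\aleph_n$ or $\aleph_{n+1}$, so $\cf(\lambda)>\omega$ by Fact \ref{shelah}. Thus all of
$\omega_1^V,\dots,\omega_{n+1}^V$ have uncountable cofinality in $W$. By induction on $k\le n+1$, every countable subset of
$\omega_k^V$ in $W$ is covered by a countable set of $V$: for $k\ge1$ it is bounded by an ordinal which has size at most
$\aleph_{k-1}$ in $V$. Theorem \ref{tame}(2) applies again.

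In case (3), $\omega_2=u_2^V\le u_2^W\le\omega_2$, and we use Theorem \ref{tame}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Let $I$ be ccc and let $A$ be $\bD^1_2$ with Borel sections. By Theorem \ref{cases}(1), the sets $B$ for which
$A\cap(B\times X)$ is Borel are dense in $\PP_I$. A maximal antichain of such sets is countable, and its union is as
required.

Suppose instead that $\langle p_\xi:\omega\le\xi<\omega_1\rangle$ is an antichain in $\PP_I$. Choose $w_\xi\in WO$ of type
$\xi$ and a name $\sigma$ for a real with $p_\xi\Vdash\sigma=w_\xi$. Let $J=I_{(\xg,\sigma)}$ and
$A=\{((x,w),y):w\notin WO\}$. Each section of the analytic set $A$ is empty or the whole space. If $B$ is a Borel set with
complement in $J$, then $B$ meets each of the $J$-positive sets $X\times\{w_\xi\}$. By boundedness, $B\cap(X\times WO)$ is
not Borel, and hence neither is $A\cap(B\times\omega^\omega)$.
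\end{proof}

\section{Examples and Counterexamples}

\subsection{Stationary set preserving ideals}

To construct ideals from forcing notions we use the almost disjoint coding of Jensen and Solovay \cite{js}.

\begin{lem}\label{coding}
Let $\Sb$ be an atomless forcing of size at most $\cont$. There are an $\Sb$-name $\dot\QQ$ for a $\sigma$-centered forcing
and a $\sigma$-ideal $I$ on $2^\omega$ with $\PP_I\equiv\Sb*\dot\QQ$.
\end{lem}

\begin{proof}
Fix an almost disjoint family $\{d_p:p\in\Sb\}$ of infinite subsets of $\omega$. Given the generic filter $H\subseteq\Sb$,
let $\QQ$ consist of the pairs $(s,F)$ with $s\in2^{<\omega}$ and $F\subseteq H$ finite. Put $(s',F')\le(s,F)$ if
$s'\supseteq s$, $F'\supseteq F$, and $s'(n)=0$ whenever $|s|\le n<|s'|$ and $n\in\bigcup_{q\in F}d_q$. This forcing is
$\sigma$-centered. Its generic real $r$, viewed as a subset of $\omega$, has finite intersection with $d_p$ exactly when
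$p\in H$.

The conditions $(p,(\check s,\check F))$ in which $p$ is below all members of $F$ are dense in $\Sb*\dot\QQ$. Such a
condition is in the generic filter if and only if $r\cap d_p$ is finite, $r$ extends $s$, and $r\cap d_q\subseteq|s|$ for all
$q\in F$. This is a Borel property of $r$, so Fact \ref{derived} applies to the name for $r$.
\end{proof}

We recall that Namba forcing has size at most $2^{\aleph_2}$, gives $\omega_2$ cofinality $\omega$, preserves stationary
subsets of $\omega_1$, and under CH adds no reals; see \cite[Chapter XI]{shelah-pif}.

\begin{proof}[Proof of Theorem \ref{counter}]
By a theorem of Shelah, if $\delta$ is Woodin, then a forcing of size $\delta$ makes the nonstationary ideal on $\omega_1$
saturated. By a theorem of Woodin, this saturation together with a measurable cardinal implies $\dd=\omega_2$. Both results
can be found in \cite{woodin}, the second as Theorem 3.17. Adding a Cohen subset of $\omega_3$ afterwards adds no subsets of
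$\omega_2$ and makes $2^{\aleph_2}=\aleph_3$. All the forcing notions in this proof are smaller than the measurable cardinal,
and so preserve its measurability. We thus have a model $V_0$ with a measurable cardinal, $\dd=\omega_2$ and
$2^{\aleph_2}=\aleph_3$.

Let $\Sb$ be the Namba forcing of $V_0$, and let $V=V_0[K]$, where $K$ adds $\aleph_3$ Cohen reals. In $V$ we have
$|\Sb|\le\cont=\aleph_3$, and still $\dd=\omega_2$.

We check that $\Sb$ preserves stationary subsets of $\omega_1$ over $V$. Let $H\subseteq\Sb$ be generic over $V$, so that
$V[H]=V_0[H][K]$. Suppose $\dot S\in V_0$ names a set which is stationary in $V$ but not in $V[H]$. By the ccc, that set is
disjoint from a club $C\in V_0[H]$. Pick $k\in K$ which forces over $V_0$ that $\dot S$ is stationary, and over $V_0[H]$ that
$\dot S\cap C=\emptyset$. The set
\[
\{\alpha<\omega_1:\exists k'\le k\ (k'\Vdash\alpha\in\dot S)\}
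\]
is stationary in $V_0$, hence in $V_0[H]$. So it meets $C$, a contradiction.

In $V$, let $I$ be given by Lemma \ref{coding}. In every $\PP_I$-extension the ordinal $u_2^V=\omega_2^V$ has cofinality
$\omega$, so by Fact \ref{uniform}(2) it is no longer $u_2$. Thus clause (1) of Theorem \ref{main} fails, and with it clause
(4). We get an ideal $J$ without Borel canonization of equivalence relations such that
$\PP_J\equiv(\Sb*\dot\QQ)\times\CC$. This forcing is $\Sb$ followed by a ccc forcing, so it preserves stationary subsets of
$\omega_1$.
\end{proof}

Over a different ground model the same construction has the opposite outcome. In particular, clause (1) of Theorem
\ref{main} can hold for a forcing without the covering property of Theorem \ref{cases}(1).

\begin{example}
Let $V_0$ satisfy GCH and have a measurable cardinal, and define $\Sb$, $V$ and $I$ as in the last proof. The forcing $\PP_I$
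changes the cofinality of $\omega_2$ to $\omega$. However, $V_0[H]$ has the same reals as $V_0$, hence the same $\omega_1$ and
$u_2$. The $\PP_I$-extension $W$ of $V$ is a small ccc extension of $V_0[H]$. By Theorem \ref{tame}, $W$ has the same
$\omega_1$ and $u_2$ as $V_0$, and therefore as $V$. So $I$ has rectangular Borel canonization of $\bD^1_2$ sets.
\end{example}

\subsection{A collapsing ideal with Borel canonization}

\begin{example}\label{collapse}
Assume $(\sharp)$, and list the $\bD^1_2$ subsets of $(2^\omega)^2$ with Borel sections as $\langle A_\xi:\xi<\cont\rangle$. The
ideal of countable sets is proper. So by Theorem \ref{cases}(1) we can recursively choose perfect sets $K_s$, for
$s\in\cont^{<\omega}$, such that the sets $K_{s^\frown\xi}$ $(\xi<\cont)$ are pairwise disjoint subsets of $K_s$ of diameter at
most $2^{-|s|}$, and $A_\xi\cap(K_{s^\frown\xi}\times2^\omega)$ is Borel. Let $\tau$ name the unique point of
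$\bigcap_nK_{g\restriction n}$, where $g:\omega\to\cont$ is generic for $\Coll(\omega,\cont)$. Then $\|\tau\in K_s\|=s$, and so
$\PP_{I_\tau}\equiv\Coll(\omega,\cont)$. All the $K_s$ are positive, so $I_\tau$ has rectangular Borel canonization of $\bD^1_2$
sets. By Theorem \ref{main}, some other ideal with the same forcing fails to have it even for analytic sets.
\end{example}

\subsection{Borel canonization of $\bP^1_2$ sets}

\begin{prop}\label{LU}
In the canonical inner model $L[\mu]$ for one measurable cardinal there is a $\Pi^1_2$ set $A\subseteq(2^\omega)^2$ with Borel
sections such that $A\cap(B\times2^\omega)$ is not Borel for any uncountable Borel set $B$.
\end{prop}

\begin{proof}
By a mouse we mean here a countable, sound, iterable premouse which is built from measures of order zero and projects to
$\omega$. We use three standard facts \cite{zeman,steel}: the set of reals coding mice is $\Pi^1_2$; of any two mice, one is an
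initial segment of the other; and every real of $L[\mu]$ belongs to a mouse.

Let $M_x$ be the least mouse containing $x$, and let $(x,m)\in A$ if $m$ codes a structure isomorphic to $M_x$. Leastness means
that no proper initial segment which projects to $\omega$ contains $x$, and this is a first order condition. So $A$ is $\Pi^1_2$.
Each section is the isomorphism class of a countable structure, and hence is Borel. If $A\cap(B\times2^\omega)$ is Borel, then by
boundedness the heights of the mice $M_x$, for $x\in B$, have a countable bound. There are then only countably many of these mice,
and $B$ is countable.
\end{proof}

Theorem \ref{cases} does not settle the following questions when the continuum is large.

\begin{problem}
Assume there is a measurable cardinal.
\begin{enumerate}
\item If $\PP_I$ preserves $\omega_1$ and $\omega_2$, must it preserve $\dd$?
\item If $\PP_I$ is semiproper, must it preserve $\dd$?
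\end{enumerate}
\end{problem}

\begin{thebibliography}{99}

\bibitem{cs} F. Castiblanco and P. Schlicht, \emph{Preserving levels of projective determinacy by tree forcings},
arXiv:1810.12079.

\bibitem{chan} W. Chan, \emph{Equivalence relations which are Borel somewhere}, J. Symb. Log. 82 (2017), 893--930.

\bibitem{cm} W. Chan and M. Magidor, \emph{When a relation with all Borel sections will be Borel somewhere?},
Proc. Amer. Math. Soc. 150 (2022), 833--847; see also arXiv:1608.04913.

\bibitem{clsch} B. Claverie and R. Schindler, \emph{Increasing $u_2$ by a stationary set preserving forcing},
J. Symb. Log. 74 (2009), 187--200.

\bibitem{dbv} B. De Bondt and B. Veli\v{c}kovi\'c, \emph{Increasing the second uniform indiscernible by strongly ssp
forcing}, arXiv:2212.13797.

\bibitem{drucker} O. Drucker, \emph{Borel canonization of analytic sets with Borel sections},
Proc. Amer. Math. Soc. 146 (2018), 3073--3084; arXiv:1512.06368.

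\bibitem{fm} M. Foreman and M. Magidor, \emph{Large cardinals and definable counterexamples to the continuum hypothesis},
Ann. Pure Appl. Logic 76 (1995), 47--97.

\bibitem{js} R. B. Jensen and R. M. Solovay, \emph{Some applications of almost disjoint sets}, in: Mathematical Logic and
Foundations of Set Theory, North-Holland, 1970, 84--104.

\bibitem{kanamori} A. Kanamori, \emph{The Higher Infinite}, 2nd ed., Springer, 2003.

\bibitem{ksz} V. Kanovei, M. Sabok and J. Zapletal, \emph{Canonical Ramsey Theory on Polish Spaces},
Cambridge University Press, 2013.

\bibitem{kechris-ad} A. S. Kechris, \emph{AD and projective ordinals}, in: Cabal Seminar 76--77,
Lecture Notes in Math. 689, Springer, 1978, 91--132.

\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{klz} R. Ketchersid, P. Larson and J. Zapletal, \emph{Increasing $\delta^1_2$ and Namba-style forcing},
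J. Symb. Log. 72 (2007), 1372--1378.

\bibitem{ms} D. A. Martin and R. M. Solovay, \emph{A basis theorem for $\Sigma^1_3$ sets of reals},
Ann. of Math. 89 (1969), 138--159.

\bibitem{shelah-ca} S. Shelah, \emph{Cardinal Arithmetic}, Oxford University Press, 1994.

\bibitem{shelah-pif} S. Shelah, \emph{Proper and Improper Forcing}, 2nd ed., Springer, 1998.

\bibitem{steel} J. R. Steel, \emph{An outline of inner model theory}, in: Handbook of Set Theory, Springer, 2010,
1595--1684.

\bibitem{stern} J. Stern, \emph{On Lusin's restricted continuum problem}, Ann. of Math. 120 (1984), 7--37.

\bibitem{woodin} W. H. Woodin, \emph{The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal},
de Gruyter, 1999.

\bibitem{zapletal} J. Zapletal, \emph{Forcing Idealized}, Cambridge University Press, 2008.

\bibitem{zeman} M. Zeman, \emph{Inner Models and Large Cardinals}, de Gruyter, 2002.

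\end{thebibliography}

\end{document}
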